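\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Isochronous oscillations of Cherkas systems of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all isochronous centers at the origin of
$\dot x=(1+\kappa x)y+p(x)$, $\dot y=-P_0(x)-Q_0(x)y-ay^2$, where $p$, $P_0$ and $Q_0$ are real polynomials of any degree. This class contains the Cherkas system and the cubic system for which Sarkar and Bhattacharjee obtained necessary conditions from the renormalization group. Our conditions are explicit, necessary and sufficient. For $\kappa\ne0$ the isochronous systems form three families. Two come from a reflection and an inversion, and the third from the resolvent of a quartic equation. The Cherkas system has infinitely many isochronous families, the first of which appears in degree five, that do not arise from its known low-degree cases by a power substitution.
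\end{abstract}
\maketitle

\section{Introduction}

Oscillations whose period does not depend on the amplitude have been sought since Huygens built the cycloidal pendulum. For planar polynomial systems, complete answers are mostly confined to low degree, the model being Loud's list of quadratic isochronous centers \cite{loud,survey}. The usual procedure computes finitely many corrections to the frequency and solves the resulting equations, and it has to be restarted whenever the degree is raised.

Sarkar and Bhattacharjee \cite{sb} obtained such corrections from the renormalization group (RG). They gave necessary conditions for the Cherkas system \cite{cher} and for an eight-parameter cubic system. Up to the sign of $y$, both are cases of
\begin{equation}
\dot x=(1+\kappa x)y+p(x),\qquad \dot y=-P_0(x)-Q_0(x)y-ay^2, \label{sys}
\end{equation}
where $p=O(x^2)$, $P_0=x+O(x^2)$ and $Q_0=O(x)$ are real polynomials and $\kappa,a$ are real.

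Several parts of this class are understood. Hill, Lloyd and Pearson \cite{hlp} settled the Cherkas system ($\kappa=1$, $p=0$, $\deg P_0\le4$, $\deg Q_0\le2$) by computer algebra. Ghose Choudhury and Guha \cite{gg} related isochronous cases to the harmonic and isotonic oscillators. Boussaada et al.\ \cite{bcs} and Bardet et al.\ \cite{bard} found many isochronous systems, and classified a cubic family, under the assumption that the associated second order equation has no term linear in the velocity. For polynomial Li\'enard equations ($\kappa=a=0$), Christopher and Devlin \cite{cd} conjectured a classification in all degrees, and Amel'kin \cite{am} has published a proof. Rational potentials and rational Li\'enard equations are studied in \cite{cv,rud}. Recently Christopher, Zhang and Zhang \cite{czz} proved non-isochronicity of \emph{global} centers for nonlinear polynomial Newton systems.

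Here we classify the isochronous centers of Eq.~(\ref{sys}) with no restriction on the degrees or on the term linear in the velocity. To our knowledge this has not been done before, even for $\kappa=1$ and $p=Q_0=0$. We start from the known criterion for Li\'enard equations \cite{sab,afg,cd}. We also borrow the use of L\"uroth's theorem from Christopher \cite{chr}, and that of complex separatrices from Ref.~\cite{cd}. The new ingredient is a determination of the monodromy group of these separatrices.

\section{The Method}

Let $\kappa\neq0$; the case $\kappa=0$ is treated in Sec.~\ref{ric}. Scale $x$ and $y$ so that $\kappa=1$, and put $u=1+x$, $D=u\,d/du$, $\varpi=p/u$ and $Y=y+\varpi$. Then Eq.~(\ref{sys}) becomes
\begin{equation}
\dot u=uY,\qquad \dot Y=-P(u)-Q(u)Y-aY^2, \label{main}
\end{equation}
with
\begin{equation}
P=P_0-Q_0\varpi+a\varpi^2,\qquad Q=Q_0-2a\varpi-D\varpi. \label{red}
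\end{equation}
We allow $P$ and $Q$ to be arbitrary real Laurent polynomials with $P(1)=Q(1)=0$ and $P'(1)=1$. Two of the three families are generated from a pair of functions $s(u),\phi(u)$ by
\begin{equation}
P=u^{-2a}(1+\phi^2)\,s\,Ds,\qquad Q=u^{-a}(2\phi\,Ds+s\,D\phi). \label{gen}
\end{equation}

\stmt{Theorem.} \emph{The point $(1,0)$ is an isochronous center of Eq.~(\ref{main}) if and only if $a\neq0$ and one of the following holds.}
\begin{itemize}
\item[(I)] \emph{$a=mn$ with integers $m\ge1$ and $n\ne0$, and Eq.~(\ref{gen}) holds with
\[ s=\frac{w^m-(2-w)^m}{2a},\qquad w=u^n, \]
and with $\phi$ an odd real polynomial in $w-1$, possibly zero.}
\item[(II)] \emph{Eq.~(\ref{gen}) holds with $s=(u^a-u^{-a})/(2a)$. Either $4a\in\Z$ and $\phi=0$, or $2a\in\Z$ and $\phi$ is a real Laurent polynomial with $\phi(1/u)=-\phi(u)$.}
\item[(III)] \emph{$n=3a$ is an integer and}
\[ P=\frac{(u^n-u^{-n})(u^n+2u^{-n})}{6n},\qquad Q=\pm\frac{5}{3\sqrt2}\,(u^n-u^{-n}). \]
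\end{itemize}

The change $(u,Y)\to(1/u,-Y)$ replaces $(a,P(u),Q(u))$ by $(-a,-P(1/u),Q(1/u))$ and preserves this list. In the proof we therefore take $a\ge0$. The steps are as follows.
\begin{enumerate}
\item Express isochronicity through an involution $\sigma$ and two solutions of an Abel equation.
\item Continue $\sigma$ along the real axis and show that it is algebraic.
\item Show that the monodromy group of the two solutions is $S_2$ or $S_4$.
\item Determine the systems belonging to each group.
\end{enumerate}

\subsection{The condition to all orders}

Put $z=u^a/a$, or $z=\log u$ if $a=0$. Equation~(\ref{main}) becomes the Li\'enard equation
\[ \ddot z+Q\dot z+g=0,\qquad g=u^aP. \]
Define $F$ and $G$, both vanishing at the equilibrium, by $dF=Q\,dz$ and $dG=g\,dz$. Thus $DF=u^aQ$ and $DG=u^{2a}P$. Since $G$ has a nondegenerate minimum, there is a unique analytic involution $\sigma\neq\mathrm{id}$ near $u=1$ with $G\circ\sigma=G$. Write $v=\sigma(u)$ and
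\[ s=\tfrac12\,[z(u)-z(v)]. \]
This is a local coordinate in which $\sigma$ is $s\to-s$. We recall the following criterion \cite{sab,afg,cd} with a short proof. It holds for any analytic Li\'enard equation whose linear part has frequency one and no damping.

\stmt{Lemma 1.} \emph{The equilibrium is an isochronous center if and only if there is an odd real analytic function $\phi(s)$ with}
\begin{equation}
dF=2\phi\,ds+s\,d\phi,\qquad dG=s(1+\phi^2)\,ds. \label{crit}
\end{equation}

\emph{Proof.} By Cherkas's criterion \cite{cher,chr}, the equilibrium is a center exactly when $F$ is even in $s$. This is equivalent to the first equation, with $\phi=s^{-2}\int_0^s s\,dF$ odd. Assume it holds.

Introduce a time $\tau$ by $dt=(dz/ds)\,d\tau$, and put $\eta=\dot z+s\phi$ and $\Delta=G_s-s(1+\phi^2)$. Then
\[ s_\tau=\eta-\phi s,\qquad \eta_\tau=-s-\phi\eta-\Delta . \]
The orbits are symmetric under $(s,\tau)\to(-s,-\tau)$, and $dz/ds-1$ is odd. Hence the periods in $t$ and in $\tau$ agree. With $s=A\cos\Theta$ and $\eta=-A\sin\Theta$ we have exactly
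\[ \Theta_\tau=1+s\Delta/A^2 . \]
If $\Delta\equiv0$, the period is $2\pi$. Otherwise $s\Delta$ is even, is $O(s^4)$ and has a fixed sign for small $s\neq0$. The period then tends to $2\pi$ without being equal to it. $\square$

For $\Delta=cs^3+\cdots$ the mean of $\Theta_\tau-1$ is the familiar RG frequency shift $3cA^2/8+\cdots$. Equation~(\ref{crit}) removes this shift and all later ones at once.

Equation~(\ref{gen}) is Eq.~(\ref{crit}) written in the variable $u$. Lemma 1 therefore proves that (I) and (II) are isochronous, with $\sigma$ given by $w\to2-w$ and $u\to1/u$ respectively. From now on we assume isochronicity and look for all possibilities.

We need two consequences of Eq.~(\ref{crit}). The first is
\begin{equation}
\phi^2=\frac{dG}{s\,ds}-1,\qquad \phi\,dF=2\phi^2ds+\tfrac12 s\,d(\phi^2). \label{phi}
\end{equation}
So $\phi$ is a rational expression in $s$ and derivatives of $s,F,G$ if $Q\ne0$, while $\phi=0$ if $Q=0$. The second is that the complex separatrices $\chi_\pm=s(\phi\pm i)$ solve the Abel equation
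\begin{equation}
\chi\,d\chi=\chi\,dF-dG. \label{abel}
\end{equation}
Indeed,
\[ \chi_\pm d\chi_\pm-\chi_\pm dF+dG=\chi_\pm[2\phi\,ds+s\,d\phi-dF]+[dG-s(1+\phi^2)ds]. \]
Conversely, Eq.~(\ref{abel}) for both $\chi_+$ and $\chi_-$ implies Eq.~(\ref{crit}).

\subsection{The involution is algebraic}

\stmt{Lemma 2.} \emph{We have $a>0$. There is an integer $m\ge1$ such that, with $w=u^{a/m}$ and $z=w^m/a$, one of the following holds.}
\begin{itemize}
\item[(a)] \emph{$F$ and $G$ are polynomials in $w$, and $dG/dw\ne0$ at $w=0$.}
\item[(b)] \emph{$dF/dw$ and $dG/dw$ are Laurent polynomials, and $\sigma$ preserves a nonconstant rational function of $w$. Along the real axis, $v\to0$ and $G\to\infty$ as $u\to\infty$.}
\end{itemize}

\emph{Proof.} Take the largest interval in $(0,\infty)$ around $1$ on which $P$ has no other zero. Let $h\in(0,\infty]$ be the smaller of the limits of $G$ at its ends. The branches $u>1>v$ are analytic functions of $G\in(0,h)$. The identity $F(u)=F(v)$ and Eq.~(\ref{crit}), with real $\phi$, persist there by analytic continuation. Hence
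\begin{equation}
\frac1{g(u)}+\frac1{|g(v)|}=2\,\frac{ds}{dG}=\frac{2}{s(1+\phi^2)}\le\frac2s . \label{ineq}
\end{equation}
It follows that $s$ increases, that $s^2\le2G$, and that $g$ cannot tend to zero along either branch as $G\to h$.

\emph{The case $h<\infty$.} Here $s$ is bounded. So $u$ tends to a finite point at which $P\neq0$, and it is $v$ that reaches an end of the interval. This forces $v\to0$ and $a>0$.

Now $u$ and $F(u)$ are analytic at $G=h$. With $I=s^2\phi$, Eq.~(\ref{crit}) reads
\[ \frac{ds}{dG}=\frac{s^3}{s^4+I^2},\qquad \frac{dI}{dG}=s\,\frac{dF}{dG}. \]
Both $s$ and $I$ have finite limits, that of $s$ being positive, so $s$ is analytic at $G=h$. Therefore $v^a=u^a-2as$ is analytic there, with a zero of some order $m\ge1$, and $v^{a/m}$ is a local coordinate. Thus $F(v)$ and $G(v)$ are analytic in $v^{a/m}$ at $0$, and $G$ has nonzero derivative. Their derivatives are finite sums of real powers, so they are polynomials. This is (a).

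\emph{The case $h=\infty$.} Here $u\to\infty$, $v\to0$ and $s\to\infty$. We must show that $a$ is a nonzero rational number and that $\sigma$ preserves a nonconstant rational function of a root of $u$.

\emph{First let $Q=0$,} so that $G=s^2/2$. If $a$ is a nonzero rational and $G$ has no logarithmic term, $G$ itself is the required function. To exclude the other cases we use Ax's theorem \cite{ax}: if $f_1,\dots,f_k$ are power series without constant term, linearly independent over $\mathbb Q$, then the $f_j$ and $e^{f_j}$ generate a field of transcendence degree at least $k+1$ over $\C$.

Put $\ell=\log u$ and $\ell'=\log v$. Both $G(u)$ and $z(v)=z(u)-2\sqrt{2G(u)}$ are algebraic over $\C(\ell,u,u^a)$. Also $G(v)=G(u)$, and $P$ has at least two terms.
\begin{itemize}
\item If $a$ is irrational, $v^a$ and then $v$ are algebraic over this field. So $\ell,\ell',a\ell,a\ell'$ and their exponentials have transcendence degree at most $4$.
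\item If $a=0$, or if $a$ is rational and $G$ has a logarithmic term, both $v$ and $\ell'$ are algebraic over $\C(\ell,u)$. So $\ell,\ell',u,v$ have transcendence degree at most $2$.
\end{itemize}
In either case Ax's theorem makes $\ell'/\ell$ constant, and $\sigma'(1)=-1$ gives $v=1/u$. Then $P=(1-u^{-4a})/(4a)$, or $P=\log u$ if $a=0$. This is a Laurent polynomial only if $4a$ is a nonzero integer, and then $G$ has no logarithmic term. So these cases do not occur.

\emph{Now let $Q\ne0$.} The function $W=dG/dF=u^aP/Q$ is invariant under $\sigma$. If it were constant, Eq.~(\ref{crit}) would give $d(\arctan\phi)/ds=1/W+O(1/s)$, which is impossible as $s\to\infty$. So $W$ is the required function when $a$ is a nonzero rational.

If $a=0$, the invariance of $W$ makes $v$ algebraic. Then $s=\frac12\log(u/v)$ is transcendental over the field $\mathcal K$ of algebraic functions of $u$, while $R=dG/ds$ is a nonzero element of $\mathcal K$. By Eq.~(\ref{phi}), $\phi\in\mathcal K(s)$ and $\phi^2=R/s-1$. But $R/s-1$ is not a square in $\mathcal K(s)$.

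It remains to exclude irrational $a$. The function $K=dW/dF$ is rational in $u$ and invariant. If it were nonconstant, both $v/u$ and, by the invariance of $W$, $(v/u)^a$ would be nonconstant algebraic functions. This is impossible. So $K$ is a nonzero constant and $dG=W\,dW/K$. Reversing time if necessary, we have $W\to+\infty$.

There are integers $M,M'$ with $W\asymp u^{a+M}\asymp v^{a-M'}$, where $a+M>0$ and $M'>a$. By series inversion, $u^a$ and $v^a$ have convergent expansions in decreasing real powers of $W$. The exponents of $u^a$ lie in
\[ \mathcal E=\{(a-j)/(a+M):j\in\Z\}, \]
the leading one being $\nu=a/(a+M)$. The leading exponent of $v^a$ is $-a/(M'-a)$. By Eq.~(\ref{phi}), $\chi=\chi_+$ also has an asymptotic expansion in real powers of $W$, which can be differentiated termwise.

Equation~(\ref{abel}) is now $K\chi\chi_W=\chi-W$. Comparing leading terms gives $\chi=cW(1+\epsilon)$, where $Kc^2=c-1$ and $\epsilon$ has only negative exponents. Then
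\[ W\epsilon_W=(\lambda-1)\epsilon-\frac{\lambda\epsilon^2}{1+\epsilon},\qquad \lambda=\frac1{Kc^2}=\frac1{c-1}. \]
Every exponent of $\epsilon$ is a positive integer multiple of $\lambda-1$. Indeed, the largest exception would be absent from the nonlinear term, and so would equal $\lambda-1$.

If $c$ is not real, the expansion of $\epsilon$ therefore vanishes, and $s=\mathrm{Im}\,\chi$ has the single exponent $1$. If $c$ is real, $d\log s=dG/|\chi|^2$ gives $\nu=\lambda$, and the exponents of $s$ lie in $1+(\nu-1)\Z$. In both cases they lie in $\mathcal E$, and hence so do those of $v^a=u^a-2as$. Thus
\[ -\frac{a}{M'-a}=\frac{a-j}{a+M} \]
for an integer $j>0$. This says $a(M+M'+j)=jM'\neq0$, so $a$ is rational after all. $\square$

\medskip
By L\"uroth's theorem, the rational functions of $w$ that are invariant under $\sigma$ form a field $\C(X)$. We choose $X$ real, with $X(\infty)=\infty$. A prime will now denote $d/dX$. The functions $F'$ and $G'$ are invariant, so they lie in $\C(X)$.

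The field $\C(X,z)$ lies between $\C(w^m)$ and $\C(w)$, so it equals $\C(w^j)$ for some $j$ dividing $m$. Replacing $w$ by $w^j$, we may assume $\C(X,z)=\C(w)$. In case (a) we already have $j=1$, because $dG/dw\ne0$ at $0$.

The poles of $dG$ form a union of fibers of $X$. In case (a) the only pole is $\infty$. In case (b) the poles are $0$ and $\infty$, and $X(0)=X(\infty)$. Put $\Omega=\C$ in case (a) and $\Omega=\C\setminus\{0\}$ in case (b). We have arrived at the following situation.
\begin{itemize}
\item[($*$)] The poles of $X$ are exactly the points outside $\Omega$. The functions $F'$ and $G'$ are polynomials in $X$. The function $z$ is regular on $\Omega$, satisfies $\C(X,z)=\C(w)$, and has $dz/dw\neq0$ at every critical point of $X$ in $\Omega$.
\end{itemize}
For the last assertion, $dz/dw$ can vanish only at $w=0$, and in case (a) this is not a critical point of $X$.

\subsection{Monodromy of the separatrices}

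Let $L$ be the Galois closure of $\C(w)$ over $\C(X)$, realized by germs at a real point $w>1$ close to $1$. Its group $\Gamma$ is the monodromy group of $X$. The field $L$ contains $\sigma(w)$ and $s$, and by Eq.~(\ref{phi}) it contains $\chi_\pm$. A small loop around $X(1)$ defines an element $\rho\in\Gamma$ that sends $w$ to $\sigma(w)$ and interchanges $\chi_+$ and $\chi_-$. Let $S$ be the orbit of $\chi_+$ under $\Gamma$. Every $\chi\in S$ satisfies
\begin{equation}
\chi\chi'=F'\chi-G'. \label{abelX}
\end{equation}

\stmt{Lemma 3.} \emph{Under ($*$), either $\deg X=2$, or $\Omega=\C\setminus\{0\}$, $\deg X=6$ and $\Gamma=S_4$. In the second case $S=\{\chi_1,\dots,\chi_4\}$ and, for some $E\in\C(X)$,}
\begin{equation}
z=E-\tfrac i2(\chi_1+\chi_2-\chi_3-\chi_4). \label{z4}
\end{equation}

\emph{Proof.} We first express $z$ through $S$. The stabilizer of $w$ together with $\rho$ generates $\Gamma$, since their common fixed field consists of the $\sigma$-invariant rational functions. Let $\Lambda$ be the additive group generated by the elements $i(\chi-\tilde\chi)$ with $\chi,\tilde\chi\in S$. The elements $\gamma\in\Gamma$ with $\gamma z-z\in\Lambda$ form a subgroup. It contains the stabilizer of $w$. It also contains $\rho$, because
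\begin{equation}
z-\rho z=2s=-i(\chi_+-\chi_-). \label{edge}
\end{equation}
So it is all of $\Gamma$. Averaging over $\Gamma$ gives
\begin{equation}
z=E+i\sum_{\chi\in S}n_\chi\chi,\qquad n_\chi\in\mathbb Q,\quad \sum n_\chi=0. \label{rep}
\end{equation}
Here $E$, the mean of the conjugates of $z$, is a real polynomial in $X$. The conjugates of $z$ generate $L$, so $\Gamma$ acts faithfully on $S$.

Next we examine a branch $\chi\sim c(X-X_1)^e$ of a solution of Eq.~(\ref{abelX}) at a finite point $X_1$.
\begin{itemize}
\item We cannot have $e<0$, since the left side would dominate.
\item If $e=0$, the branch is analytic by Cauchy's theorem.
\item If $e>0$ and $G'(X_1)=0$, then $e\ge1$, since otherwise the left side would again dominate.
\item If $e>0$ and $G'(X_1)\ne0$, the branch is one of the two inverses of the unique solution of $dX/d\chi=\chi/(F'\chi-G')$ with $X(0)=X_1$.
\end{itemize}
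Let $X_1$ be a finite critical value of $X$. By ($*$), some conjugate of $z$ contains a nonzero term $(X-X_1)^{1/k}$ with $k\ge2$. If $G'(X_1)=0$, every member of $S$ is a constant plus $O(X-X_1)$, which contradicts Eq.~(\ref{rep}). Hence $G'(X_1)\ne0$, and the local monodromy at $X_1$ is a transposition of $S$. These local monodromies generate $\Gamma$. A transitive group generated by transpositions is the full symmetric group, so $\Gamma=\mathrm{Sym}(S)$.

The representation of $\mathrm{Sym}(S)$ on vectors with zero sum is irreducible. On it the map $(n_\chi)\mapsto\sum n_\chi\chi$ is equivariant and nonzero, hence injective. Thus the coefficients in Eq.~(\ref{rep}) are unique, and the $\deg X$ conjugates of $z$ correspond bijectively to their rearrangements. Since $\gamma z-z\in\Lambda$ for all $\gamma$, the coefficients differ by integers. Equation~(\ref{edge}) gives $n_{\chi_+}-n_{\chi_-}=-1$.

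We now use the reality of the system. Complex conjugation fixes $z$ and $E$, and it preserves $S$ because $\bar\chi_+=\chi_-$. By uniqueness, $n_{\bar\chi}=-n_\chi$. So $n_{\chi_\pm}=\mp\frac12$, and every coefficient is half an odd integer. In particular $|S|=2r$, with $r$ positive and $r$ negative coefficients.

Let $T$ be the local monodromy at $X=\infty$. Its cycles on the conjugates of $z$ correspond to the poles of $X$, so there is one if $\Omega=\C$ and there are two otherwise. Recording the positions of the positive coefficients, we see that $T$ has at most that many orbits on the $r$-element subsets of $S$.

Suppose $r\ge2$. If $T$ preserved a subset of size $j$ with $2\le j\le r$, the size of the intersection with it would distinguish at least three orbits. So $T$ is a $2r$-cycle, or a $(2r-1)$-cycle with a fixed point. In the first case, counting the runs of consecutive points in a subset distinguishes $r$ orbits. In the second it distinguishes $r-1$ orbits of subsets that avoid the fixed point, and there is at least one more. Therefore $r=2$ and $\Omega\ne\C$.

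The two cycles of $T$ then have length at most $4$, so $\deg X\le8$. A vector $(\frac12,n,-n,-\frac12)$ with $n>0$ has $24$ rearrangements unless $n=\frac12$, when it has $6$. This gives Eq.~(\ref{z4}). Finally, $r=1$ gives $\deg X=2$. $\square$

\subsection{The three families}

\emph{Degree two.} Here $L=\C(w)$, so $\phi$ is rational. The involution fixes $w=1$ and preserves $\Omega$. It is $w\to2-w$ if $\Omega=\C$, and $w\to1/w$ otherwise. Accordingly $2as$ is $w^m-(2-w)^m$ or $w^m-w^{-m}$, and its zeros are simple.

The function $s\phi=(\chi_++\chi_-)/2$ is regular on $\Omega$, by the local analysis above. A pole of $\phi$ at a simple zero of $s$ would give a pole of $dG$ in Eq.~(\ref{crit}). Hence $\phi$ is regular on $\Omega$.

If $\Omega=\C$, then $\phi$ is an odd polynomial in $w-1$. With $n=a/m$ we have $P=nw^{1-2m}\,dG/dw$, which must be a nonconstant Laurent polynomial in $u=w^{1/n}$. If $n$ were not an integer, $P$ would be a function of $w^j$ for some $j\ge2$. The zero set of $dG/dw$ would then be invariant under a nontrivial rotation about $0$, as well as under $w\to2-w$. Its centroid would be both $0$ and $1$. So $n$ is an integer, and we obtain (I).

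If $\Omega\ne\C$, then $v=1/u$. The invariance of $dG$ reads $P(1/u)=-u^{4a}P(u)$, so $4a\in\Z$. If $Q=0$, then $\phi=0$. Otherwise $Q(1/u)=-u^{2a}Q(u)$ gives $2a\in\Z$, and Eq.~(\ref{phi}) makes $\phi$ rational in $u$. Being regular away from $0$ and $\infty$, it is a Laurent polynomial, and we obtain (II).

\emph{Degree six.} By Eq.~(\ref{z4}), $2E-z$ is a conjugate of $z$. It defines an involution of $\C(w)$ over $\C(X)$ that preserves $\{0,\infty\}$, and which is therefore $w\to c/w$ or $w\to-w$. In the first case $w^m+(c/w)^m=2aE$ would lie in $\C(X)$. Then $\C(w)$ would be Galois over $\C(X)$, contrary to $|\Gamma|=24$.

So $X$ is even in $w$, $m$ is odd and $E=0$. After an affine change of $X$,
\[ X=Z^2+c_1Z+c_2/Z,\qquad Z=w^{\pm2},\quad c_2\neq0, \]
and $a^2z^2=Z^\mu$ with $\mu=\pm m$. Write the conjugates of $z$ as $\pm z_1,\pm z_2,\pm z_3$, corresponding to the three roots $Z_j$ of this equation. By Eq.~(\ref{z4}) we can choose the signs so that the members of $S$ are
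\begin{equation}
B+\tfrac i2(\epsilon_1z_1+\epsilon_2z_2+\epsilon_3z_3),\qquad \epsilon_j=\pm1,\quad\epsilon_1\epsilon_2\epsilon_3=1. \label{four}
\end{equation}
Their mean $B$ is a polynomial in $X$. The product $C=z_1z_2z_3$ is constant, with $a^6C^2=(-c_2)^\mu$.

Substitute Eq.~(\ref{four}) in Eq.~(\ref{abelX}) and separate the coefficients of $1,\epsilon_1,\epsilon_2,\epsilon_3$. With $b=F'-B'$, the four equations are equivalent to
\begin{equation}
G'=bB+\tfrac18(z_1^2+z_2^2+z_3^2)',\qquad \Big(B-\frac{iC}{2z_j^2}\Big)\frac{z_j'}{z_j}=b. \label{comp}
\end{equation}
Since $Z\,dX/dZ=2X-c_1Z-3c_2/Z$, the second equation is
\begin{equation}
B-\frac{ia^2C}{2}Z_j^{-\mu}=\frac{2b}{\mu}\Big(2X-c_1Z_j-\frac{3c_2}{Z_j}\Big),\qquad j=1,2,3. \label{key}
\end{equation}
As $X\to\infty$, the roots behave as $X^{1/2}$, $-X^{1/2}$ and $c_2/X$. The polynomial $b$ is therefore nonzero; let $d$ be its degree. Subtracting Eq.~(\ref{key}) for the two large roots gives
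\[ -\mu/2=d+\tfrac12\ \text{ if }c_1\ne0,\qquad -\mu/2=d-\tfrac12\ \text{ if }c_1=0. \]
Subtracting it for a large root and the small root gives $\max(\mu,-\mu/2)=d+1$. The only solution is $\mu=1$, $d=0$, $c_1=0$.

Thus $w=u^a$. Since $w=1$ is a critical point, $X=w^4+2w^{-2}$. Now $\sum z_j^2=0$, and Eqs.~(\ref{comp}) and (\ref{key}) become
\begin{equation}
B=4bX,\quad ia^2C=24b,\quad 288a^2b^2=1,\quad F'=5b,\quad G'=4b^2X. \label{sol}
\end{equation}
The functions $P=u^{-2a}DG$ and $Q=u^{-a}DF$ are those in (III), with $n=3a$. They are Laurent polynomials exactly when $n$ is an integer.

Conversely, assume Eq.~(\ref{sol}), and put $z_1=w/a$, $z_2=-\sigma(w)/a$ and $z_3=C/(z_1z_2)$. The $a^2z_j^2$ are the three roots of $Z^3-XZ+2$. So Eq.~(\ref{comp}) holds and the functions (\ref{four}) solve the Abel equation. The two with $\epsilon_3=1$ are $s(\phi\pm i)$, where
\[ s\phi=4b\Big(X-\frac{3}{w\,\sigma(w)}\Big). \]
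The right side is real, is even in $s$ and vanishes at $w=1$. Hence $\phi$ is odd and analytic, and Lemma 1 shows that (III) is isochronous. This completes the proof of the Theorem. $\square$

\section{Examples}

\subsection{A simple case}

For $a=1$ we have $z=u$ and $\ddot u+Q\dot u+uP=0$. Family (I) with $m=n=1$ and $\phi=0$ is the harmonic oscillator. Family (II) with $\phi=0$ is the isotonic oscillator $\ddot u+(u-u^{-3})/4=0$. Family (III) gives
\[ \ddot u\pm\frac{5}{3\sqrt2}\,(u^3-u^{-3})\,\dot u+\frac{u^7+u-2u^{-5}}{18}=0. \]
We can compare this with perturbation theory. For $\ddot x+(f_1x+f_2x^2)\dot x+x+g_2x^2+g_3x^3+\cdots=0$, the lowest amplitude and phase flows vanish when $f_2=f_1g_2$ and $9g_3=10g_2^2+f_1^2$. Here $f_1^2=50$, $f_2=-f_1/2$, $g_2=-1/2$ and $g_3=35/6$, so both conditions hold.

\subsection{Cherkas system}

Consider
\begin{equation}
\dot x=y(1+x),\qquad \dot y=-P-Qy-ay^2, \label{cherk}
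\end{equation}
with polynomials $P=x+O(x^2)$ and $Q=O(x)$ of any degree. We need the members of the three families that have no pole at $u=0$.

Family (III) always has one. In family (II), $P=(1-u^{-4a})(1+\phi^2)/(4a)$, which forces $a<0$ and $\phi=0$. In family (I) with $n>0$, $P$ has a pole of order $(2m-1)n$. We therefore replace $n$ by $-n$ and put $U=u^n=1/w$. Then
\[ u^{-a}s=\frac{(2U-1)^m-1}{2mn},\qquad u^{-a}Ds=\frac{(2U-1)^{m-1}+1}{2}, \]
and $\phi$ is an odd polynomial in $1-1/U$. At $U=0$ the product of these two expressions is nonzero for odd $m$ and has a double zero for even $m$. So $\phi=k(1-1/U)$, with $k=0$ when $m$ is odd. We have proved the following.

\stmt{Corollary 1.} \emph{The origin is an isochronous center of Eq.~(\ref{cherk}) if and only if, for some integer $n\ge1$ and with $U=(1+x)^n$, either}
\begin{equation}
a=-\frac n4,\qquad P=\frac{U-1}{n},\qquad Q=0, \label{c1}
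\end{equation}
\emph{or, for some integer $m\ge1$,}
\begin{eqnarray}
a&=&-mn,\nonumber\\
P&=&\frac{[(2U-1)^m-1]\,[(2U-1)^{m-1}+1]}{4mn}\Big[1+k^2\frac{(U-1)^2}{U^2}\Big],\label{c2}\\
Q&=&\frac kU\Big\{(U-1)\big[(2U-1)^{m-1}+1\big]+\frac{(2U-1)^m-1}{2m}\Big\},\nonumber
\end{eqnarray}
\emph{where $k$ is any real number if $m$ is even, and $k=0$ if $m$ is odd.}

\medskip
In Eq.~(\ref{c2}), $\deg P=(2m-1)n$. The classical system of Refs.~\cite{hlp,gg,sb} has $P=x+a_1x^2+a_2x^3+a_3x^4$, $Q=a_4(x+a_5x^2)$ and $a=a_6$. Its isochronous cases are therefore the eight systems
\[ P=\frac{(1+x)^n-1}{n},\quad Q=0,\quad a_6=-n\ \text{or}\ -\frac n4,\qquad n=1,\dots,4, \]
and the family $m=2$, $n=1$, which is
\[ a_1=2,\quad a_2=1+a_4^2/9,\quad a_3=a_4a_5=0,\quad a_6=-2 . \]
The two systems singled out in Ref.~\cite{sb} are Eq.~(\ref{c1}) with $n=2$ and this last family with $a_4=0$.

The integer $n$ reflects the substitution $u\to u^n$, $y\to ny$. The families with $m\ge3$ cannot be seen below degree five and are not obtained from the cases above by this substitution. The first of them is
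\[ \dot x=y(1+x),\qquad \dot y=-x-4x^2-\tfrac{22}3x^3-\tfrac{20}3x^4-\tfrac83x^5+3y^2 . \]
Its coefficients satisfy the lowest order RG condition of Ref.~\cite{sb},
\[ \frac{(1-a_6)^2}{3}-\frac{1-a_6}{4}=\frac34(a_1+a_2)-\frac56(1+a_1)(a_1+a_6), \]
both sides being $13/3$.

\subsection{Cubic systems}

The cubic system of Ref.~\cite{sb} is Eq.~(\ref{sys}) with $\deg p\le3$, $\deg P_0\le3$ and $\deg Q_0\le2$. For $\kappa=1$ write $p=x^2(\alpha+\beta u)$. Inverting Eq.~(\ref{red}) gives
\begin{equation}
Q_0=Q+2a\varpi+D\varpi,\qquad P_0=P+Q\varpi+a\varpi^2+\varpi D\varpi. \label{inv}
\end{equation}
Let $[\,\cdot\,]_j$ denote the coefficient of $u^j$. The functions (\ref{inv}) are polynomials of the required degrees exactly when the exponents of $P$ lie in $[-2,4]$, those of $Q$ lie in $[-1,2]$, and
\begin{gather}
[Q]_{-1}=(1-2a)\alpha,\qquad [P]_{-2}=a\alpha^2,\qquad [P]_{-1}=-\alpha[Q]_0,\nonumber\\
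[P]_4=-\beta[Q]_2-(a+2)\beta^2. \label{cub}
\end{gather}

If $a>0$, then in each family $P$ has a pole at $0$ with negative leading coefficient. This contradicts the second and third equations. If $a<0$, the bounds on the exponents leave the following candidates:
\begin{itemize}
\item $P=(u^n-1)/n$ and $Q=0$, with $1\le n\le4$ and $a=-n$ or $-n/4$;
\item family (I) with $n=-1$, $m=1$ or $2$, and $\phi=k(1-1/u)$;
\item family (II) with $a=-1/2$ and $\phi=k(u-1/u)$;
\item family (III) with $n=-1$.
\end{itemize}
Solving Eq.~(\ref{cub}) for $\alpha$ and $\beta$ in each case gives the result.

\stmt{Corollary 2.} \emph{The cubic system with $\kappa=1$ has an isochronous center at the origin if and only if it is given by Eq.~(\ref{inv}) and one of the following rows. Here $k$ is any real number, and the signs in the last row are correlated.}
\[
\begin{array}{c|c|c|c|c}
a&P&Q&\alpha&\beta\\ \hline
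-n\text{ or }-\frac n4\ \ (n=1,2,3)&(u^n-1)/n&0&0&0\\
-2&(u^2-1)/2&0&0&\text{any}\\
-4&(u^4-1)/4&0&0&\pm1/\sqrt8\\
-2&x(u^2+k^2x^2)&3kx&0&\text{any}\\
-1&x+k^2x^3/u^2&3kx/u&-k&0\\
-\frac12&\frac12(u^2-1)[1+k^2(u-u^{-1})^2]&2k(u^2-u^{-1})&-k&-k\text{ or }-\frac k3\\
-\frac13&\frac16(2u^2-1-u^{-2})&\pm\frac5{3\sqrt2}(u^{-1}-u)&\pm1/\sqrt2&0
\end{array}
\]

The second and third rows, and the fourth with $k=0$, are up to scaling the three families with $p\neq0$ in Theorem 4.1 of Bardet et al.\ \cite{bard}, who assume $Q=0$. The fifth and seventh rows are quadratic systems, so they occur in Loud's list \cite{loud}. In particular, all of family (III) comes from one quadratic center by the substitutions $u\to u^n$.

\subsection{Riccati equation and the case $\kappa=0$}\label{ric}

When $\kappa=0$, the variable $Y=y+p$ gives $\dot x=Y$ and $\dot Y=-P-QY-aY^2$. Here $P=P_0-Q_0p+ap^2$ and $Q=Q_0-2ap-dp/dx$ are polynomials. Suppose the origin is an isochronous center.

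If $a\ne0$, we may assume $a>0$. Then $z=e^{ax}/a$ satisfies a Li\'enard equation with $g=e^{ax}P$, and Eq.~(\ref{ineq}) applies. Since $G$ is bounded for $x<0$, both $h$ and $s$ are finite, so the right branch stays bounded. One branch must therefore tend to a zero of $P$ or to $-\infty$. In either case $g\to0$, which Eq.~(\ref{ineq}) forbids.

If $a=0$, then $F$ and $G$ are polynomials in $w=z=1+x$, and ($*$) holds with $\Omega=\C$. Lemma 3 gives $\deg X=2$, so $\sigma(x)=-x$ and $s=x$. Lemma 1 now gives the following.

\stmt{Corollary 3.} \emph{For $\kappa=0$, the origin is an isochronous center of Eq.~(\ref{sys}) if and only if $a=0$, $Q$ is odd, and}
\[ P=x+\frac1{x^3}\Big(\int_0^x\xi\,Q(\xi)\,d\xi\Big)^2 . \]

For $a=0$ this is the statement conjectured in Ref.~\cite{cd} and treated in Ref.~\cite{am}; our proof does not use the latter. The choice $Q=kx$ gives the second order Riccati equation $\ddot x+kx\dot x+x+k^2x^3/9=0$, examined to third order in Ref.~\cite{sb}.

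For the cubic system we must have $Q=3kx$, and $P_0=P+(Q+dp/dx)p$ has degree at most three only if $p=cx^2$. The isochronous cubic systems with $\kappa=0$ are thus
\[ a=0,\quad p=cx^2,\quad Q_0=(3k+2c)x,\quad P_0=x+(k+c)(k+2c)x^3, \]
with $k$ and $c$ real.

\section{Conclusion}

The perturbative RG supplies one necessary condition for isochronicity at each order. For Eq.~(\ref{sys}) we have solved the whole sequence of conditions in every degree. The Theorem and Corollary 3 give the complete answer, and Corollaries 1 and 2 make it explicit for the two systems of Ref.~\cite{sb}. The list is short because the separatrices can branch only by transpositions, while reality and the behavior at infinity allow only two or four of them.

The argument uses the facts that the coefficient of $y$ in $\dot x$ is linear and that the coefficient of $y^2$ in $\dot y$ is constant. These make the Li\'enard coordinate a power or an exponential. The more general systems of Ref.~\cite{bard}, in which both coefficients are polynomials, are not covered. Deciding when their involution is algebraic would be the first step toward extending the classification to them.

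\end{document}
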